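\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bbc}{\overline{c}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Nonlinear stability of diffusion-degenerate Nagumo fronts]{Exact spectrum and nonlinear stability of monotone traveling fronts for reaction diffusion-degenerate Nagumo equations}
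\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study monotone fronts of Nagumo equations whose diffusivity vanishes at zero, in the case where the front joins the degenerate state to the unstable equilibrium. Leyva, L\'opez R\'{\i}os and Plaza showed that, above the linear speed, the linearization has no unstable spectrum in some exponentially weighted $L^2$ space. We compute this spectrum exactly for every weight and every front, including critical ones, and obtain the spectral gap. We then determine exactly the positive exponential weights for which each front is nonlinearly stable. The front also attracts large front-like data, which may vanish on sets of positive measure. Above the linear speed the optimal decay exponent equals the spectral gap. At the linear speed we find the optimal algebraic rates, which are those of the heat equation in dimension three or one.
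\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider the long-time behavior, near a monotone traveling front, of solutions to
\begin{equation}\label{RD}
u_t=(D(u)u_x)_x+f(u),\qquad x\in\R,\ t>0.
\end{equation}
The diffusivity vanishes at zero density,
\begin{equation}\label{hypD}
D\in C^3([0,1]),\qquad D(0)=0,\qquad D>0\ \text{ on }(0,1],
\end{equation}
and the reaction is bistable: for some $\alpha\in(0,1)$,
\begin{equation}\label{hypf}
\begin{aligned}
&f\in C^2([0,1]),\quad f(0)=f(\alpha)=f(1)=0,\quad f'(0),f'(1)<0<f'(\alpha),\\
&f<0\ \text{ on }(0,\alpha),\qquad f>0\ \text{ on }(\alpha,1).
\end{aligned}
\end{equation}
Typical choices are $D(u)=u^2+bu$, $b\ge0$, and $f(u)=u(1-u)(u-\alpha)$. These hypotheses are weaker than those of \cite{LLP}, which also require $D\in C^4$, $D'>0$ and $f\in C^3$.

By a \emph{front} we mean a classical solution $\varphi(x-ct)$ with $c>0$ and
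\begin{equation}\label{profile}
(D(\varphi)\varphi')'+c\varphi'+f(\varphi)=0,\quad \varphi'>0,\quad \varphi(-\infty)=0,\quad\varphi(+\infty)=\alpha .
\end{equation}
These are the fronts of type I in \cite{LLP}; for their existence see \cite{SM97,GK04}. Put
\[
d=D(\alpha),\quad p(z)=dz^2-cz+f'(\alpha),\quad a_0=\frac{c}{2d},\quad \bbc=2\sqrt{df'(\alpha)} .
\]
Every front has $c\ge\bbc$, so $p$ has real roots $0<a_1\le a_0\le a_2$. Its behavior as $x\to+\infty$ places it in one of three classes (Lemma \ref{lemright}):
\begin{itemize}
\item[(S)] \emph{supercritical fronts}: $c>\bbc$ and $\varphi'\asymp e^{-a_1x}$;
\item[(P)] \emph{pushed fronts}: $c>\bbc$ and $\varphi'\asymp e^{-a_2x}$;
\item[(C)] \emph{critical fronts}: $c=\bbc$ and $\varphi'\asymp x^{(n-1)/2}e^{-a_0x}$, with $n=3$ (pulled) or $n=1$ (pushmi-pullyu, in the terminology of \cite{AHR}).
\end{itemize}

For constant diffusivity the stability theory is well developed. Exponential weights go back to Sattinger \cite{Sat76}. Convergence from large data was studied by Bramson \cite{Bra83} and, for pushed fronts, by Rothe \cite{Rot81}. The rate $t^{-3/2}$ for pulled fronts is due to Gallay \cite{Gal94}, and its dependence on the localization of the perturbation to Avery and Scheel \cite{AS21}.

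Less is known when the diffusion degenerates. Hosono \cite{Hos86} and Xu, Ji, Mei and Yin \cite{XJMY} treat the wave that joins the two stable states. Folino, Hern\'andez Melo, L\'opez R\'{\i}os and Plaza \cite{FHLP} obtain a spectral gap for stationary fronts. For Fisher--KPP reactions, where the degenerate state is the unstable one, Leyva and Plaza \cite{LP20} prove spectral stability of smooth fronts. Dalibard, L\'opez-Ruiz and Perrin \cite{DLP} prove their nonlinear stability under small perturbations for porous medium diffusion. For the fronts \eqref{profile}, the best result we know is that of Leyva, L\'opez R\'{\i}os and Plaza \cite{LLP}: if $c>\bbc$, there is $a>0$ for which the spectrum in $L^2_a=\{v:e^{ax}v\in L^2\}$ lies in $\{\Re\lambda\le0\}$. They leave open the spectral gap and nonlinear stability. We settle both questions, for all three classes, by the following means.
\begin{itemize}
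\item The linearized operator is factored near the degenerate end, which gives its spectrum without any regularization.
\item The nonlinear terms are handled by comparison functions in the style of Fife and McLeod \cite{FM77}, and by an energy inequality that contains no derivative of the perturbation. The latter is a nonlinear version of the relative entropy inequality of \cite{MMP}.
\item A blow-up argument improves any exponential rate to the spectral one.
\item At the critical speed, the solution is trapped between fronts whose phase is driven by a radial heat flow in $\R^n$.
\end{itemize}

\subsection{Main results}
From now on $x$ is the moving coordinate, so that \eqref{RD} becomes
\begin{equation}\label{moving}
\cP[u]:=u_t-\Phi(u)_{xx}-cu_x-f(u)=0,\qquad \Phi(u)=\int_0^uD .
\end{equation}
The linearization at $\varphi$ and its formal adjoint are
\[
\cL v=(D(\varphi)v)''+cv'+f'(\varphi)v,\qquad \cL^*\rho=D(\varphi)\rho''-c\rho'+f'(\varphi)\rho .
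\]
As in \cite{LLP}, the spectrum in $L^2_a$ is that of the closure of $\cL$ defined on $H^2_a=e^{-ax}H^2$. Consider the closed parabolic region and half plane
\[
\Pi_a=\{p(z):|\Re z-a_0|\le|a-a_0|\},\qquad \Sigma_a=\{\lambda:\Re\lambda\le f'(0)-ac\}.
\]

\begin{theorem}[exact spectrum]\label{thmspec}
Assume \eqref{hypD} and \eqref{hypf}, and let $\varphi$ be any front. There is a finite, possibly empty, set $E\subset(p(a_0),0]$ such that, for all $a\in\R$,
\[
\sigma(\cL)_{|L^2_a}=\begin{cases}\Pi_a\cup\Sigma_a\cup E,& a\ge a_0,\\ (\Pi_a\cup\Sigma_a\cup E)\setminus\operatorname{int}(\Pi_a\cap\Sigma_a),& a<a_0 .\end{cases}
\]
Moreover, $0\in E$ if and only if $\varphi$ is pushed. Consequently, $\varphi$ is spectrally stable in $L^2_a$ if and only if $a_1\le a\le a_2$. For $a_1<a<a_2$ there is a spectral gap, equal to
\[
\gamma(a):=-\max\big(\{p(a)\}\cup(E\setminus\{0\})\big)>0 .
\]
\end{theorem}

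For the nonlinear problem we take measurable data $0\le u_0\le1$, and write $w=u-\varphi$ and $X_a=L^2_a\cap L^\infty$. We call $u_0$ \emph{front-like} if
\[
0\le u_0\le\alpha,\qquad \limsup_{x\to-\infty}u_0<\alpha,\qquad\liminf_{x\to+\infty}u_0>0 .
\]

\begin{theorem}[nonlinear stability and its exact range]\label{thmstab}
Assume \eqref{hypD} and \eqref{hypf}, and let $\varphi$ be any front. Put $J=(a_1,a_2)$ if $\varphi$ is pushed, and $J=[a_1,a_2]$ otherwise. Let $a>0$.
\begin{itemize}
\item[(i)] If $a\in J$, there are $\varepsilon_0,C>0$ such that $\|w_0\|_{X_a}\le\varepsilon_0$ implies
\[
\sup_{t\ge0}\|w(t)\|_{X_a}\le C\|w_0\|_{X_a}.
\]
\item[(ii)] Let $a\in J$ and $w_0\in X_a$. If $\|w_0\|_{X_a}\le\varepsilon_0$, or if $u_0$ is front-like, then $u(t)\to\varphi(\cdot+\xi)$ uniformly on $\R$ for some $\xi\in\R$. Here $\xi=0$ unless $\varphi$ is pushed.
\item[(iii)] If $a\notin J$, then $\varphi$ is unstable in $X_a$ in the sense of Lyapunov.
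\end{itemize}
\end{theorem}

\begin{theorem}[optimal decay rates]\label{thmrate}
Let $u_0$ and $\xi$ be as in Theorem \ref{thmstab}(ii).
\begin{itemize}
\item[(i)] Let $c>\bbc$ and $a_1<a<a_2$. For every $0<\gamma<\gamma(a)$,
\begin{equation}\label{exprate}
\|u(t)-\varphi(\cdot+\xi)\|_{L^2_a}\le Ce^{-\gamma t}.
\end{equation}
The same holds in $L^\infty$ if also $\gamma<|f'(0)|$. For small data, $C$ and $|\xi|$ are $O(\|w_0\|_{X_a})$. If $\gamma>\gamma(a)$, then \eqref{exprate} fails for some arbitrarily small data.
\item[(ii)] Let $c=\bbc$ and $a=a_0$. Then $\|w(t)\|_{L^2_{a}}\to0$. If $(1+x_+)^jw_0\in L^2_a$ with $j\ge0$, $j\ne n/2$, then
\begin{equation}\label{algrate}
\|w(t)\|_{L^\infty}\le C(1+t)^{-k},\qquad k=\min\Big\{\frac n4+\frac j2,\ \frac n2\Big\}.
\end{equation}
For any larger $k$, \eqref{algrate} fails for some arbitrarily small data in this class.
\end{itemize}
\end{theorem}

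Thus a critical front attracts perturbations in $L^2_{a_0}$ at rate $t^{-3/4}$ or $t^{-1/4}$, and well localized ones at rate $t^{-3/2}$ or $t^{-1/2}$. Small perturbations may have either sign and need not be regular. We do not treat large data that exceed $\alpha$, for which the stable state $u=1$ can intervene. For supercritical fronts we give no rate in the endpoint spaces $L^2_{a_1}$ and $L^2_{a_2}$, where there is no gap.

Theorem \ref{thmspec} contains the main theorem of \cite{LLP}, but differs from that paper on one point. Lemmata 2.3 and 6.6 of its arXiv version assert the tail $e^{-a_2x}$, and hence a zero eigenvalue in $L^2_a$, for every $c>\bbc$. By Lemma \ref{lemright} below, this tail occurs for at most one speed. Our proofs do not rely on the results of \cite{LLP}.

\subsection*{Plan of the paper}
Section \ref{secfront} describes the profiles, and Section \ref{secspec} proves Theorem \ref{thmspec}. Section \ref{sectools} collects the nonlinear estimates. They are applied to non-critical fronts in Section \ref{secnoncrit} and to critical ones in Section \ref{seccrit}. Section \ref{secopt} proves instability and optimality.

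\subsection*{On notation}
When their argument is omitted, $D$, $f$ and their derivatives $D',f',\dots$ are evaluated at $\varphi$, and $D_x=(D(\varphi))'$. We write $A\asymp B$ if $A/B$ lies between two positive constants, and $x_\pm=\max\{\pm x,0\}$. For a function of one space variable, $|W|_2=|W|+|W'|+|W''|$. A positive $C^2$ function $\psi$ is \emph{tempered} if $|\psi|_2\le C\psi$. We fix a smooth nonincreasing $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The letter $\theta$ denotes a small positive constant.

\section{Structure of the fronts}\label{secfront}

\subsection{Asymptotic decay}

\begin{lemma}[degenerate side]\label{lemleft}
Let $\kappa=|f'(0)|/c$. Then $\varphi\in C^4$ and, as $x\to-\infty$, $\varphi'\asymp\varphi\asymp e^{\kappa x}$ and $|\varphi''|+|\varphi'''|\le C\varphi$.
\end{lemma}
\begin{proof}
The regularity follows from \eqref{profile}, since $D(\varphi)>0$. Suppose that $z\in C^1(-\infty,x_0]$ is the derivative of a bounded function, and that $zz'<0$ wherever $|z|=\ell>0$. Then $|z|\le\ell$, for otherwise $|z|>\ell$ on a left half line. The functions $z=\varphi',\varphi'',\varphi'''$ satisfy, respectively,
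\begin{align*}
Dz'+(c+D'z)z&=-f,\\
Dz'+(c+3D_x)z&=-f'\varphi'-D''\varphi'^3,\\
Dz'+(c+4D_x)z&=-f'\varphi''-f''\varphi'^2-3D'\varphi''^2-6D''\varphi'^2\varphi''-D'''\varphi'^4 .
\end{align*}
Apply the observation to each in turn, with $\ell=C\varphi(x_0)$, $C$ large and $x_0\ll0$. All three derivatives are then $O(\varphi)$. Now \eqref{profile} gives $\varphi'=\kappa\varphi+O(\varphi^2)$.
\end{proof}

At $+\infty$ we use Levinson's theorem in the following form \cite[Ch.~IV]{Cop65}. Suppose the coefficients of a non-degenerate second order linear equation converge exponentially. Then each element $x^ke^{-zx}$ of the usual basis of the limiting equation gives a solution $e^{-zx}(x^k+O(e^{-\theta x}))$. These solutions form a basis, and their expansions may be differentiated.

\begin{lemma}[non-degenerate side]\label{lemright}
Every front has $c\ge\bbc$ and, after a translation,
\[
\varphi'(x)=C_0e^{-\mu x}\big(x^k+O(e^{-\theta x})\big),\qquad x\to+\infty .
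\]
The expansion may be differentiated twice. Here $\mu\in\{a_1,a_2\}$, and $k=0$ if $c>\bbc$, while $k\in\{0,1\}$ if $c=\bbc$. If a front with smaller speed exists, then $\varphi$ is supercritical.
\end{lemma}
\begin{proof}
The flux $P=D\varphi'$ solves $P'+cP/D=-f\to0$, so $\varphi'\to0$. The orbit therefore tends to the sink $(\alpha,0)$, and does so exponentially. Hence $\alpha-\varphi$ solves a linear equation whose coefficients converge exponentially to those of $dv''+cv'+f'(\alpha)v=0$. Since $\alpha-\varphi>0$, Levinson's theorem shows that $p$ has real roots and gives the expansion. Higher derivatives are obtained from \eqref{profile}.

As a function of $u=\varphi$, the flux solves $P_u=-c-D(u)f(u)/P$, with $P(0+)=0$ and $P/(\alpha-u)\to d\mu$ as $u\to\alpha$. Take two fronts with speeds $c<\tilde c$. Wherever $P-\tilde P\le0$ we have $(P-\tilde P)_u\ge\tilde c-c$, so $P>\tilde P$ on $(0,\alpha)$. Thus $\tilde\mu\le\mu\le a_2(c)<a_2(\tilde c)$.
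\end{proof}

\begin{remark}
All three classes occur. Take $D(u)=u$ and $f(u)=u(1-u)(u-\alpha)(3u+3-2\alpha)$. Then $\varphi=\alpha/(1+e^{-\alpha x})$ is a front with $c=3-2\alpha$. It is supercritical, critical or pushed according as $2\alpha^2+2\alpha-3$ is negative, zero or positive.
\end{remark}

\subsection{Further properties}
By the two lemmata, $\varphi'$ is tempered and the functions
\[
\beta=(D\varphi')'/\varphi',\qquad V=c+2\beta
\]
are bounded, with $V(+\infty)=c-2d\mu$. We shall often use the weight
\[
m(x)=D\exp\Big(\int_0^x\frac cD\Big).
\]
At $+\infty$ we have $m\asymp e^{2a_0x}$. At $-\infty$, each $mD^{-k}$ decays faster than any exponential, because its logarithmic derivative tends to $+\infty$. The same decay therefore holds for $|m|_2$. Direct computation and $\cL\varphi'=0$ give
\begin{gather}
\cL v=m^{-1}(mDv')'+(D_{xx}+f')v,\qquad\cL^*(mv)=m\cL v,\label{sym}\\
\cL(\varphi'\Gamma)=\varphi'(D\Gamma''+V\Gamma')=(m\varphi')^{-1}\big(mD\varphi'^2\,\Gamma'\big)' .\label{ground}
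\end{gather}
Finally, for $b\in\R$, both $e^{bx}\cL e^{-bx}$ and $e^{-bx}\cL^*e^{bx}$ converge exponentially to
\begin{equation}\label{limits}
p(b)\ \text{ at }+\infty,\qquad f'(0)-bc<p(b)\ \text{ at }-\infty .
\end{equation}

\section{The spectral problem}\label{secspec}

\subsection{The closed operator}

\begin{lemma}\label{lemdom}
If $v\in H^2_{\rm loc}$ and $v,\cL v$ belong to $L^2_a$ near one end of $\R$, then so does $\sqrt D\,v'$. The closure of $\cL$ has domain $\{v\in L^2_a\cap H^2_{\rm loc}:\cL v\in L^2_a\}$.
\end{lemma}
\begin{proof}
With $y=e^{ax}v$ we have $e^{ax}\cL v=(Dy')'+b_1y'+b_0y$, where $b_0,b_1,b_1'$ are real and bounded. Multiply by $\eta^2\bar y$, where $\eta$ is a cutoff with $|\eta|+|\eta'|\le2$, and integrate the real part by parts. This gives
\[
\int D\eta^2|y'|^2\le C\int_{\operatorname{supp}\eta}\big(|y|^2+|e^{ax}\cL v|^2\big),
\]
which proves the first claim. It follows that $\chi(|x|/k)v\to v$ in the graph norm as $k\to\infty$, for each $v$ in the stated domain. Since $\cL$ is closed on that domain, the second claim follows.
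\end{proof}

\subsection{Solutions on half lines}

\begin{lemma}[factorization at the degenerate end]\label{lemfact}
Let $\lambda\in\C$ and $k_0=(\lambda-f'(0))/c$. The equation $\cL v=\lambda v$ has a solution $v_-$, real if $\lambda$ is real, with $e^{-k_0x}v_-\to1$ and $v_-'/v_-\to k_0$ at $-\infty$. Every solution in $L^2_a(-\infty,0)$ is a multiple of $v_-$. If $\lambda\notin\partial\Sigma_a$, then $(\cL-\lambda)v=h$ is solvable in $L^2_a(-\infty,0)$ for each $h$ in that space.
\end{lemma}
\begin{proof}
The function $k=v'/v$ must solve
\[
D(k'+k^2)+(c+2D_x)k+D_{xx}+f'-\lambda=0.
\]
With $k=k_0+z$ this reads $Dz'+cz=F(x,z)$, where $|F|+|F_z|\le Ce^{\kappa x}$ for $|z|\le1$ and $x\le0$. Write it as
\[
z(x)=\int_{-\infty}^x\frac1{D(\varphi(y))}\exp\Big(-\int_y^x\frac cD\Big)F(y,z(y))\,dy .
\]
The kernel has integral $1/c$. For large $R$ the right side is thus a contraction of the unit ball of bounded continuous functions on $(-\infty,-R]$. The fixed point is $O(e^{\kappa x})$, and this gives $v_-$.

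On $(-\infty,-R]$ we now have
\[
\cL-\lambda=(D\partial_x+B)(\partial_x-k),\qquad B=c+2D_x+Dk .
\]
Enlarge $R$ so that $\Re B\ge c/2+|a|D+|D_x|$ there. If $v$ is a solution in $L^2_a(-\infty,0)$, then $z=v'-kv$ solves $Dz'+Bz=0$, and $\sqrt D\,z\in L^2_a(-\infty,-R)$ by Lemma \ref{lemdom}. But $e^{ax}\sqrt D|z|$ is nonincreasing. Hence $z=0$.

The equation $Dz'+Bz=h$ is solved by integrating from $-\infty$. After conjugation by $e^{ax}$, the kernel of this solution operator is bounded by
\[
\min\Big\{\frac1{D(\varphi(x))},\frac1{D(\varphi(y))}\Big\}\exp\Big(-\int_y^x\frac c{2D}\Big),\qquad y<x .
\]
Its integrals in $x$ and in $y$ are at most $2/c$, so $z\in L^2_a$ by Schur's test. To solve $v'-kv=z$, take $v=v_-\int z/v_-$. Integrate from $-\infty$ if $\Re k_0+a<0$, and from $-R$ if $\Re k_0+a>0$. Young's inequality gives $v\in L^2_a$. The solution extends to $[-R,0]$, where the equation is regular.
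\end{proof}

Let $\cN_\pm$ be the space of solutions of $\cL v=\lambda v$ that lie in $L^2_a$ near $\pm\infty$, and let $n_\pm=\dim\cN_\pm$. By Lemma \ref{lemfact},
\begin{equation}\label{nminus}
n_-=0\ \text{ on }\Sigma_a,\qquad \cN_-=\C v_-\ \text{ off }\Sigma_a .
\end{equation}
At $+\infty$ the roots of $p(z)=\lambda$ are $z_\pm=a_0\pm\sqrt{(\lambda-p(a_0))/d}$, with $\Re z_+\ge\Re z_-$. Levinson's theorem gives a solution $v_+\sim e^{-z_+x}$, and
\begin{equation}\label{nplus}
\begin{gathered}
\cN_+=\C v_+\ \text{ off }\Pi_a,\\
n_+=0\ \text{ on }\Pi_a\ \text{ if }a\ge a_0,\qquad n_+=2\ \text{ on }\operatorname{int}\Pi_a\ \text{ if }a<a_0 .
\end{gathered}
\end{equation}
If $\lambda\notin\partial\Pi_a$, then $\Re z_\pm\ne a$. Variation of constants then solves $(\cL-\lambda)v=h$ in $L^2_a(0,\infty)$ for each $h$ in that space.

\subsection{The eigenvalues}

\begin{lemma}\label{lemH}
The operator $\cL$ on $C^2_c(\R)$ is essentially self-adjoint in $L^2(m\,dx)$. Its closure $\cH$ is nonpositive, and $E:=\sigma(\cH)\cap(p(a_0),\infty)$ consists of finitely many eigenvalues. A number $\lambda\notin(-\infty,p(a_0)]$ belongs to $E$ if and only if $v_-$ and $v_+$ are proportional. Finally, $0\in E$ if and only if $\varphi$ is pushed.
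\end{lemma}
\begin{proof}
By \eqref{sym}, $\cL$ is a Sturm--Liouville operator with bounded potential. To see that both ends are in the limit point case, it suffices to find solutions of $(mDv')'=0$ that are not in $L^2(m\,dx)$ there. At $+\infty$ take $v=1$. At $-\infty$ take $v=\int_x^0(mD)^{-1}$. Since $-(1/m)'=(c+D_x)/(mD)$, we have $v\ge C^{-1}(1/m-1/m(0))$, and so $mv^2\to\infty$. Weyl's criterion \cite{Wei87} gives essential self-adjointness.

At $\lambda=p(a_0)$ the equation is nonoscillatory at both ends, because $v_\pm>0$ near $\pm\infty$. By Sturm's oscillation theorem \cite[Ch.~14]{Wei87}, the spectrum above $p(a_0)$ consists of finitely many eigenvalues. For positive $\phi\in C^2$ and $v\in C^2_c$, integration by parts gives
\begin{equation}\label{jacobi}
\int m\,\bar v\,\cL v=-\int mD\phi^2|(v/\phi)'|^2+\int m\frac{\cL\phi}{\phi}|v|^2 .
\end{equation}
The choice $\phi=\varphi'$, which is also the idea of the energy estimate in \cite{LLP}, shows that $\cH\le0$.

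If $\lambda\notin(-\infty,p(a_0)]$, then $v_\pm\in L^2(m\,dx)$ near $\pm\infty$. In the limit point case they are the only such solutions, up to multiples. This characterizes $E$. At $\lambda=0$ and for $c>\bbc$, $v_-$ is a multiple of $\varphi'$ and $z_+=a_2$, so $0\in E$ exactly when $\varphi$ is pushed. For $c=\bbc$ we have $p(a_0)=0$ and $E=\emptyset$.
\end{proof}

\subsection{Proof of Theorem \ref{thmspec}}
If $\lambda$ is in the resolvent set, then $\cN_+\oplus\cN_-$ is the whole solution space. Indeed, injectivity gives $\cN_+\cap\cN_-=0$. Given a solution $v$, let $y=(\cL-\lambda)^{-1}h$, where $h=(\cL-\lambda)(\chi v)$ has compact support. Then $\chi v-y\in\cN_+$ and $(1-\chi)v+y\in\cN_-$, and their sum is $v$.

The converse holds when $\lambda\notin\partial\Pi_a\cup\partial\Sigma_a$. One solves $(\cL-\lambda)v=h$ on each half line and matches the Cauchy data at $0$ by adding elements of $\cN_\pm$.

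Now use \eqref{nminus}, \eqref{nplus} and Lemma \ref{lemH}. Outside $\Pi_a\cup\Sigma_a$, the spectral points are exactly those of $E$. If $a\ge a_0$, then $n_++n_-\le1$ on $\Pi_a\cup\Sigma_a$, so this set lies in the spectrum. If $a<a_0$, then $(n_+,n_-)$ equals $(2,1)$ on $\operatorname{int}\Pi_a\setminus\Sigma_a$, $(1,0)$ on $\Sigma_a\setminus\Pi_a$, and $(2,0)$ on $\operatorname{int}(\Pi_a\cap\Sigma_a)$. The first two sets lie in the spectrum, and the third in the resolvent set. The closures of the first two contain $\partial\Pi_a\cup\partial\Sigma_a$. This proves the formula.

Finally, $\Re p(z)=p(\Re z)-d(\Im z)^2$. Hence the rightmost point of $\Pi_a\cup\Sigma_a$ is $p(a)$, and it belongs to the spectrum. The remaining statements follow. \qed

\begin{remark}[an explicit gap]
Suppose that $a_0^2D(u)+f'(u)$ attains its maximum over $[0,\alpha]$ at $u=\alpha$. Then \eqref{jacobi} with $\phi=e^{a_0x}/m$ gives $\cH\le p(a_0)$. Thus $E=\emptyset$ and $\gamma(a)=-p(a)$, whose largest value is $(c^2-\bbc^2)/(4d)$. This applies to the cubic reaction with $\alpha\le1/2$ and any nondecreasing $D$.
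\end{remark}

\section{Comparison and energy estimates}\label{sectools}

\subsection{Solutions}
Let $u^\epsilon$ solve \eqref{moving} with datum $\max\{u_0,\epsilon\}$. It satisfies $\epsilon e^{-Ct}\le u^\epsilon\le1$, is classical for $t>0$, and attains its datum in $L^2_{\rm loc}$. As $\epsilon\downarrow0$ it decreases to the unique bounded weak solution $u$; see \cite{LSU,Vaz07} for this standard construction. Pointwise statements on $u$ are understood for every $t$ and almost every $x$.

If $U$ is a $C^{2,1}$ function with values in $[0,1]$, then $z=U-u$ satisfies
\begin{equation}\label{diffeq}
z_t-(D(u)z_x+B_1z)_x-B_0z=\cP[U],\qquad |B_0|+|B_1|\le C(1+|U_x|).
\end{equation}
On a cylinder where $u$ has a positive lower bound, this equation is uniformly parabolic, and we may use the interior estimates of De Giorgi, Nash and Moser \cite{LSU,Tru68}. For solutions of the homogeneous equation, the supremum and a H\"older norm on a smaller cylinder are bounded by the $L^2$ norm. For nonnegative supersolutions, the weak Harnack inequality bounds the integral over an interior cylinder by a multiple of the infimum over a later one.

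\subsection{Comparison functions}

\begin{lemma}[comparison]\label{lemcomp}
Let $U\in C^{2,1}(\R\times[t_0,t_1])$. If $U\ge0$, $U(t_0)\ge u(t_0)$, and $\cP[U]\ge0$ on $\{U\le u\}$, then $u\le U$. If $U\le1$, $U(t_0)\le u(t_0)$, and $\cP[U]\le0$ on $\{U>u\}$, then $U\le u$.
\end{lemma}
\begin{proof}
In the first case, Kato's inequality for $z=(u^\epsilon-U)_+$ reads
\[
z_t\le(Az)_{xx}+cz_x+Cz+\one_{\{u^\epsilon>U\}}\cP[U]_-,\qquad0\le A\le\max D .
\]
The last term is locally bounded and tends to zero pointwise as $\epsilon\downarrow0$. Pass to the limit, test against $\sech x$, and apply Gronwall's lemma. The second case is the same with $z=(U-u^\epsilon)_+$, since $\{U>u^\epsilon\}\subset\{U>u\}$.
\end{proof}

\begin{lemma}[the residual]\label{lemres}
Let $y=x+\zeta(x,t)$ and $U=\varphi(y)+W(y,t)$. Wherever $0\le U\le1$, $|W|_2\le1$ and $|\zeta_x|\le1$, we have
\begin{equation}\label{res}
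\cP[U]=\varphi'\cM[\zeta]+W_t-\cL W+O\big(|W|_2(|W|_2+|\zeta_t|+|\zeta_x|+|\zeta_{xx}|)\big),
\end{equation}
where $\cM[\zeta]=\zeta_t-D\zeta_{xx}-V\zeta_x-\beta\zeta_x^2$. Here $\varphi'$, $D$, $V$, $\beta$ and $\cL W$ are evaluated at $y$.
\end{lemma}
\begin{proof}
With $Y=\varphi+W$, the chain rule gives
\begin{align*}
\cP[U]={}&\big[W_t-\Phi(Y)_{yy}-cY_y-f(Y)\big]+Y_y\zeta_t-\Phi(Y)_y\zeta_{xx}\\
&-(2\Phi(Y)_{yy}+cY_y)\zeta_x-\Phi(Y)_{yy}\zeta_x^2 .
\end{align*}
The bracket is $W_t-\cL W+O(|W|_2^2)$, because $D\in C^3$ and $f\in C^2$. Replacing $Y$ by $\varphi$ in the other terms gives $\varphi'\cM[\zeta]$, with the stated error.
\end{proof}

The next lemma is the construction of Fife and McLeod \cite{FM77}.

\begin{lemma}\label{lemFM}
Let $\psi\ge0$ be bounded and $C^2$, with $|\psi|_2\le C(\psi+\varphi')$ and $\cL\psi\le-3\gamma\psi+C\varphi'$ for some $\gamma>0$. Put $B^\pm_{\xi,\delta}=(\varphi\pm\delta\psi)(\cdot+\xi)$. There are $K,\delta_0>0$ such that, for all $\xi\in\R$ and $0<\delta\le\delta_0$,
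\[
U^\pm(t)=B^\pm_{\xi\pm K\delta(1-e^{-\gamma t}),\ \delta e^{-\gamma t}}
\]
satisfies $\pm\cP[U^\pm]\ge0$ wherever $0\le U^\pm\le1$. If $\psi$ is tempered and $\cL\psi\le-3\gamma\psi$, one may take $K=0$.
\end{lemma}
\begin{proof}
By \eqref{res},
\[
\pm\cP[U^\pm]\ge\delta e^{-\gamma t}\big[(K\gamma-C)\varphi'+2\gamma\psi-C(1+K)\delta(\psi+\varphi')\big].
\]
Choose $K$ large and then $\delta_0$ small. In the last case the terms in $\varphi'$ are absent.
\end{proof}

\subsection{The energy inequality}

\begin{lemma}[basic energy estimate]\label{lemenergy}
Let $\psi,\rho$ be tempered, let $\omega=\rho/\psi$, and suppose $\int\omega w_0^2<\infty$. Then, in integrated form,
\begin{equation}\label{energy}
\frac d{dt}\int\omega w^2\le\int\omega w^2\Big(\frac{\cL\psi}\psi+\frac{\cL^*\rho}\rho+C|w|\Big),
\end{equation}
where $C$ depends only on the front and on the temperedness constants.
\end{lemma}
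\begin{proof}
First let $u$ be classical and let $\omega\ge0$ be any function in $C^2_c$. Define
\[
F(\varphi,w)=\int_0^w\big(D(\varphi+s)-D(\varphi)\big)ds,\qquad G(\varphi,w)=\int_0^wsD(\varphi+s)\,ds .
\]
Let $Q=(\Phi(u)-\Phi(\varphi))_x$, and let $F_x,G_x$ denote total derivatives. Then
\begin{gather*}
w_xQ=D(u)w_x^2+\varphi'(F_x-\varphi'F_\varphi),\qquad wQ=G_x+\varphi'F,\\
D(u)ww_x=G_x-\varphi'G_\varphi .
\end{gather*}
With $k=-\psi'/\psi$ we also have $-D(u)w_x^2\le2kD(u)ww_x+k^2D(u)w^2$. Multiply $w_t=Q_x+cw_x+f(u)-f(\varphi)$ by $\omega w$ and integrate by parts, using these relations:
\begin{align*}
\frac12\frac d{dt}\int\omega w^2\le\int\Big\{&(\omega''-2(k\omega)')G-\frac c2\omega'w^2+\omega\big[k^2D(u)w^2-2k\varphi'G_\varphi\\
&+\varphi''F+\varphi'^2F_\varphi+w(f(u)-f(\varphi))\big]\Big\}.
\end{align*}
No derivative of $w$ remains, so this passes from $u^\epsilon$ to $u$. By dominated convergence it extends to integrable tempered weights.

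Up to $O(|w|^3)$ we have $2G=Dw^2$, $2F=2G_\varphi=D'w^2$ and $2F_\varphi=D''w^2$. Twice the integrand is therefore
\[
w^2\big[D(\omega''-2(k\omega)')-c\omega'+\omega(2k^2D-2kD_x+D_{xx}+2f')\big]+O(\omega|w|^3).
\]
The bracket equals $\omega(\cL\psi/\psi+\cL^*\rho/\rho)$ with $\rho=\omega\psi$. For a general tempered $\omega$, use the uniformly tempered weights $\omega/(1+\eta\cosh Nx)$, with $N$ large and fixed. Gronwall's lemma bounds $\int\omega w^2$ on finite time intervals, and we may then let $\eta\to0$.
\end{proof}

\subsection{Estimates in finite time}
For $a>0$ and $0\ne w_0\in X_a$, put $N=2a+1$ and define $g>0$ by
\begin{equation}\label{defg}
g(x)^2=\int\sech(N(x-z))\,w_0(z)^2\,dz+\|w_0\|_\infty^2e^{-2N|x|}.
\end{equation}
Then $\log g$ is $N$-Lipschitz, $g\le C\|w_0\|_{X_a}e^{-ax}$, and $e^{ax}g\to0$ at $+\infty$. By Fubini's theorem, for $j\ge0$,
\begin{equation}\label{gnorm}
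\|(1+x_+)^jg\|_{L^2_a}\le C\big(\|(1+x_+)^jw_0\|_{L^2_a}+\|w_0\|_\infty\big).
\end{equation}

\begin{lemma}\label{lemfinite}
We have $\|w(t)\|_{X_a}\le e^{Ct}\|w_0\|_{X_a}$, and the following hold.
\begin{itemize}
\item[(i)] If $\|w_0\|_\infty$ is small, then $\|w(1)\|_\infty\le C\|w_0\|_\infty$ and $|w(x,1)|\le Cg(x)$ for $x\ge0$.
\item[(ii)] If $u_0$ is front-like and $t\ge1$, then $|w(x,t)|\le C_t\,g(x)$ for $x\ge0$.
\item[(iii)] Let $u_0$ be front-like and $\delta>0$. Let $\psi\ge0$ be continuous with $\liminf_{-\infty}\psi>0$. For every large $t_0$ and every $R$, there is $\xi_0$ such that
\[
(\varphi-\delta\psi)(x-\xi)\le u(x,t_0)\le(\varphi+\delta\psi)(x+\xi)\quad\text{for }x\le R,\ \xi\ge\xi_0 .
\]
\end{itemize}
\end{lemma}
\begin{proof}
The comparison functions $\varphi\pm\|w_0\|_\infty e^{Ct}$ give the $L^\infty$ bound. Lemma \ref{lemenergy} with $(\psi,\rho)=(e^{-ax},e^{ax})$ gives the $L^2_a$ bound. With $(\psi,\rho)=(1,\sech(N(\cdot-x)))$ it gives
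\[
\|w(t)\|_{L^2(x-1,x+1)}\le Ce^{Ct}g(x).
\]
In case (i), $u$ has a positive lower bound on $[-1,\infty)\times[0,1]$. The interior estimate for \eqref{diffeq} then proves (i).

Let $u_0$ be front-like, and let $v'=f(v)$ with $0<v(0)<\alpha$, so that $v(t)\to0$. For large $\Lambda$, the function $v(t)+e^{x_0+\Lambda t+x}$ is a supersolution where it is at most $1$. Likewise, $v(t)-e^{x_0+\Lambda t-x}$ is a subsolution where it is positive. Take $x_0$ large. The subsolution, with $v(0)$ small, shows that $u$ has a positive lower bound for large $x$ on each bounded time interval. As $g>0$, (ii) follows in the same way as (i).

The supersolution, with $v(0)$ close to $\alpha$, gives $\limsup_{x\to-\infty}u(x,t)\le v(t)$. For large $t_0$ this is less than $\inf(\varphi+\delta\psi)$, which is positive. The strong maximum principle gives $u\le u^\epsilon<\alpha$ for $t>0$ and $\epsilon<\alpha$. These two facts prove the upper bound in (iii). The lower bound holds because $\varphi-\delta\psi<0$ near $-\infty$.
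\end{proof}

\section{Stability of non-critical fronts}\label{secnoncrit}

Let $c>\bbc$. For $a_1<a<a_2$ we first prove that, for some $\gamma_1>0$,
\begin{equation}\label{somerate}
|u(x,t)-\varphi(x+\xi)|\le C_1e^{-\gamma_1t}\min\{1,e^{-ax}\},\qquad t\ge t_1 .
\end{equation}
For small data we shall have $t_1=1$ and $C_1+|\xi|\le C\|w_0\|_{X_a}$. The exponent is improved in Section \ref{secboot}.

\subsection{Supercritical fronts}

\begin{lemma}[positive supersolutions]\label{lemsuper}
Let $\varphi$ be supercritical and $a\in[a_1,a_2]$. Put $\nu=0$ if $a_1<a<a_2$, and $\nu=\frac12\min\{a_1,a_2-a_1\}$ otherwise. There are $\gamma>0$ and tempered functions $\psi\asymp\min\{1,e^{-ax}\}$, $\tilde\psi\asymp e^{-ax}$ and $\rho\asymp e^{ax}$ with
\[
\cL\psi/\psi,\quad\cL\tilde\psi/\tilde\psi,\quad\cL^*\rho/\rho\ \le\ -3\gamma e^{-\nu x_+}.
\]
\end{lemma}
\begin{proof}
Let $\iota=1,0,-1$ according as $a=a_1$, $a_1<a<a_2$ or $a=a_2$. Start with smooth positive functions equal to $1$, $e^{-ax}$, $e^{ax}$ near $-\infty$. Near $+\infty$, take the first two equal to $e^{-ax}(1+\iota e^{-\nu x})$ and the third equal to $e^{ax}(1-\iota e^{-\nu x})$. In \eqref{limits} the errors at $+\infty$ are $O(e^{-a_1x})$. Hence the inequalities hold outside a compact interval.

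Let $q\ge0$ be continuous and compactly supported, with $q=1$ on that interval. Put
\[
\Gamma(x)=\int_x^\infty\frac1{mD\varphi'^2}(y)\Big(\int_{-\infty}^ym\varphi'^2q\Big)dy>0 .
\]
The integral converges because $m\varphi'^2\asymp e^{(a_2-a_1)x}$ at $+\infty$. By \eqref{sym} and \eqref{ground}, $\cL(\varphi'\Gamma)=-q\varphi'$ and $\cL^*(m\varphi'\Gamma)=-qm\varphi'$. Since $\Gamma$ is constant near $-\infty$, we have $|\varphi'\Gamma|_2\le C\min\{1,e^{-a_2x}\}$ and $|m\varphi'\Gamma|_2\le Ce^{ax}$. Add a large multiple of $\varphi'\Gamma$ to the first two functions, and of $m\varphi'\Gamma$ to the third. Then decrease $\gamma$.
\end{proof}

\begin{proposition}\label{propS}
Let $\varphi$ be supercritical. If $a_1<a<a_2$, then \eqref{somerate} holds with $\xi=0$ for small and for front-like data with $w_0\in X_a$. If $a\in\{a_1,a_2\}$, then Theorem \ref{thmstab}(i),(ii) hold.
\end{proposition}
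\begin{proof}
\emph{Small data, $a_1<a<a_2$.} Lemma \ref{lemfinite}(i) gives $|w(1)|\le C\|w_0\|_{X_a}\psi$. Apply Lemma \ref{lemFM} with $K=0$.

\emph{Front-like data, $a_1<a<a_2$.} Let $\ell=a-a_1$, $c_1=d(a_2-a)/2$ and $Z(s)=\epsilon\log(1+e^{-\ell s})$. Then $-\epsilon\ell\le Z'<0$ and $0\le Z''\le\ell|Z'|$. Define
\[
U^\pm=(\varphi\pm\delta\psi)(y),\qquad y=x+\zeta,\qquad\zeta=\pm Z(x+c_1t-x_0).
\]
We have $\pm\cM[\zeta]\ge|Z'|(V-c_1-D\ell-C\epsilon)$. As $y\to+\infty$, $V-c_1-D\ell\to c_1>0$. So $\pm\varphi'\cM[\zeta]\ge-C\epsilon\psi(y)$ for small $\epsilon$, and \eqref{res} gives
\[
\pm\cP[U^\pm]\ge\psi(y)\big(3\gamma\delta-C\epsilon-C\delta^2\big)\ge0
\]
if $\delta$ is small and $\epsilon\ll\delta$.

Take $t_0$ as in Lemma \ref{lemfinite}(iii). By part (ii) of that lemma, and since $\varphi'\asymp e^{-a_1x}$, there are $C_0$ and $R>0$ with
\begin{equation}\label{tailS}
\varphi(x-C_0e^{-\ell x})\le u(x,t_0)\le\varphi(x+C_0e^{-\ell x}),\qquad x\ge R .
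\end{equation}
By concavity, $Z(x-x_0)\ge\epsilon e^{-\ell x}\log(1+e^{\ell x_0})$ for $x\ge0$. Also $Z(x-x_0)\to\infty$ uniformly on $x\le R$ as $x_0\to\infty$. For large $x_0$ the functions are therefore ordered initially, and $U^-(t)\le u(t_0+t)\le U^+(t)$ for all $t\ge0$.

For $c_1t\ge x_0$ we have $|\zeta|\le1+x_-/2$ and $|\zeta|\le\epsilon e^{-\ell(x+c_1t-x_0)}$. The first bound gives $\psi(y)\le C\psi(x)$, with $C$ independent of $\delta$. The two together give $\sup_x|\varphi(y)-\varphi(x)|/\psi(x)\to0$. Hence $|w|\le C\delta\psi$ for large $t$. For small $\delta$, Lemma \ref{lemFM} now yields \eqref{somerate}.

\emph{The endpoints.} Here $\psi\le Ce^{-\nu x_+}$. By \eqref{res}, $\varphi\pm\delta\psi$ are a stationary supersolution and subsolution for small $\delta$. Thus small data satisfy $|w(t)|\le C\|w_0\|_{X_a}\psi$ for $t\ge1$. By \eqref{energy}, $\int(\rho/\tilde\psi)w^2$ is then nonincreasing for $t\ge1$. This proves Theorem \ref{thmstab}(i).

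Since $\psi\le C(\alpha-\varphi)$, these solutions are front-like at $t=1$. It remains to prove convergence for front-like data. For $a=a_2$ it follows from $X_{a_2}\subset X_{a_0}$. For $a=a_1$, Lemma \ref{lemfinite}(ii) gives $w(\cdot,t_0)=o(\varphi')$ at $+\infty$. Thus, for every $\eta>0$, the upper bound in \eqref{tailS} holds with $\varphi(\cdot+\eta)$ in place of $\varphi$, and the lower bound with $\varphi(\cdot-\eta)$. Use $U^+$ and $U^-$ for these translates and the weight $a_0$. We obtain $\limsup_{t\to\infty}\|w(t)\|_\infty\le C(\eta+\delta)$, where $\eta$ and $\delta$ are arbitrarily small.
\end{proof}

\subsection{Pushed fronts}
Here we adapt the squeezing technique of Chen \cite{Che97}.

\begin{proposition}\label{propP}
Let $\varphi$ be pushed and $a_1<a<a_2$. Then \eqref{somerate} holds for small and for front-like data with $w_0\in X_a$.
\end{proposition}
\begin{proof}
By \eqref{limits}, Lemma \ref{lemFM} applies to $\psi=1/(1+e^{ax})$. Moreover $\varphi'/\psi\to0$ at both ends. Fix $h_0>0$. Say that $u(t)$ is \emph{$(\xi,h)$-pinched} if
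\[
B^-_{\xi,\epsilon h}\le u(t)\le B^+_{\xi+h,\epsilon h}.
\]
We claim that there are $\epsilon,\vartheta,T>0$, depending only on $h_0$, with the following property. If $u(t)$ is $(\xi,h)$-pinched with $0<h\le h_0$, then $u(t+T)$ is $(\xi',h')$-pinched with $|\xi'-\xi|\le h$ and $h'\le(1-\vartheta/2)h$.

We may take $t=\xi=0$. Choose $R$ so that $\varphi'(x+z)\le\psi(x+z')/(8K)$ for $|x|\ge R$ and $|z|,|z'|\le2h_0$. Let $U^-\le u\le U^+$ be the comparison functions of Lemma \ref{lemFM} starting from the two bounds. For all small $\epsilon$, on $[-R-1,R+1]\times[0,1]$, we have $C^{-1}\le U^-\le U^+\le1$ and $U^+-U^-\ge h/C$.

Both $U^+-u$ and $u-U^-$ are nonnegative supersolutions of equations of the form \eqref{diffeq}. By the weak Harnack inequality, one of them is at least $c_2h$ on $[-R,R]$ at time $1$. Here $c_2>0$ is independent of $h$ and $\epsilon$. Suppose it is $U^+-u$; the other case is symmetric.

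Choose $\vartheta\le1/2$ with $\vartheta\|\varphi'\|_\infty\le c_2$ and $\vartheta h_0\le4K\delta_0$. Then choose $\epsilon$ with $\epsilon e^{ah_0}\le\vartheta/(8K)$. Let $\xi_1\in[h,h+K\epsilon h]$ be the shift of $U^+(1)$. For some $|z|\le2h_0$,
\[
U^+(1)-B^+_{\xi_1-\vartheta h,\,\vartheta h/4K}\le\vartheta h\Big(\varphi'(x+z)-\frac{\psi(x+\xi_1-\vartheta h)}{8K}\Big).
\]
This is nonpositive for $|x|\ge R$, and at most $c_2h$ everywhere. Hence $u(1)\le B^+_{\xi_1-\vartheta h,\,\vartheta h/4K}$.

Restart the upper comparison function from this bound. At all later times its shift lies in $[h-\vartheta h,\ h+K\epsilon h-3\vartheta h/4]$, while the shift of $U^-$ lies in $[-K\epsilon h,0]$. Their difference $h'$ thus lies in $[h/2,(1-\vartheta/2)h]$. Choose $T$ so that both amplitudes have dropped below $\epsilon h/2$. This proves the claim.

Iterating the claim, the widths decay geometrically and the shifts converge geometrically. Lemma \ref{lemFM} controls the intermediate times. So \eqref{somerate} follows once $u$ is pinched at some time.

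For small data take $h_0=1$. By Lemma \ref{lemfinite}(i), $u(1)$ is $(0,h)$-pinched with $h=C\|w_0\|_{X_a}$.

For front-like data we have $B^-_{-\xi_0,\delta_0}\le u(t_0)\le B^+_{\xi_0,\delta_0}$ for suitable large $t_0$ and $\xi_0$. On a left half line this is Lemma \ref{lemfinite}(iii). For $x\ge0$, the upper bound holds because $\varphi+\delta_0\psi\ge\alpha$ near $+\infty$. The lower bound holds because $\alpha-u(t_0)\le Ce^{-ax}$, while $\psi(x-\xi_0)\ge C^{-1}e^{a\xi_0}e^{-ax}$ wherever $B^-_{-\xi_0,\delta_0}>0$. By Lemma \ref{lemFM}, $u$ is then pinched at large times, with $h_0=2\xi_0+2K\delta_0$.
\end{proof}

\subsection{The spectral rate}\label{secboot}

\begin{proposition}[improvement of the exponent]\label{propboot}
Let $a_1<a<a_2$ and $0<\gamma_1<\gamma<\gamma(a)$. Suppose that $w(0)\in L^2_a$ and
\[
|w(x,t)|\le\varepsilon e^{-\gamma_1t}\min\{1,e^{-ax}\}\quad\text{for }t\ge0,\qquad\varepsilon\le1 .
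\]
Then, with $C$ independent of the solution,
\[
N(t):=\|e^{ax}w(t)\|_\infty\le C\varepsilon e^{-\gamma t},\qquad\|w(t)\|_{L^2_a}\le C\big(\varepsilon+\|w(0)\|_{L^2_a}\big)e^{-\gamma t}.
\]
If $\gamma<|f'(0)|$, then also $\|w(t)\|_\infty\le C\varepsilon e^{-\gamma t}$.
\end{proposition}
\begin{proof}
Choose $\gamma'\in(\gamma,\gamma(a))$, and $a'>a_0$ with $p(a')<-\gamma'$. By \eqref{limits} there are $R,\eta>0$ such that
\begin{equation}\label{far}
e^{bx}\cL e^{-bx},\ \ e^{-bx}\cL^*e^{bx}\ \le\ -\gamma'-\eta\qquad\text{for }|x|\ge R,\ b\in\{a,a'\}.
\end{equation}

\emph{Step 1: rescaling.} Suppose the first estimate fails. Then there are solutions $w_k$ and times $s_k$ with $N_k(s_k)>k\varepsilon_ke^{-\gamma s_k}$. Let $G(t)=\max\{e^{-\gamma t},e^{-\gamma_1t}\}$, so that $G(t+s)\le G(t)G(s)$. The function $N_k(t)/G(t-s_k)$ is bounded on $t\ge0$. Choose $t_k$ where it exceeds half its supremum. Then
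\[
N_k(t)\le2N_k(t_k)G(t-t_k),\qquad N_k(t_k)\ge\tfrac k2\varepsilon_ke^{-\gamma t_k}.
\]
The second inequality forces $t_k\to\infty$. The functions $v_k(x,t)=w_k(x,t_k+t)/N_k(t_k)$ satisfy $|v_k|\le2G(t)e^{-ax}$. Also $\|w_k(t_k+t)\|_\infty\to0$ locally uniformly in $t$. By the interior H\"older estimate, a subsequence of $v_k$ converges locally uniformly on $\R^2$ to a weak solution $v$ of $v_t=\cL v$.

\emph{Step 2: the far field.} Let $W=e^{-\gamma't}(C_1e^{-ax}+C_2e^{-bx})$ with $C_1>0$, $C_2\ge0$ and $b\in\{a,a'\}$. By \eqref{res} and \eqref{far}, $\varphi\pm W$ are a supersolution and a subsolution wherever $|x|\ge R$ and $W$ is small. Lemma \ref{lemcomp} requires this only where $W\le|w_k|$. Hence, for fixed $t_0<t$ and large $k$,
\begin{equation}\label{farfield}
\begin{aligned}
|v_k(x,t)|\le{}&2G(t_0)e^{-\gamma'(t-t_0)}e^{-ax}\\
&+e^{b(R-x)}\sup_{|y|\le R,\ t_0\le s\le t}e^{-\gamma'(t-s)}|v_k(y,s)| .
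\end{aligned}
\end{equation}
If $v\equiv0$, take $b=a$ and $t=0$. Since $\|e^{ax}v_k(0)\|_\infty=1$, letting $k\to\infty$ gives $1\le2e^{(\gamma'-\gamma)t_0}$ for all $t_0<0$, which is false. So $v\not\equiv0$. Now take $b=a'$, let $k\to\infty$, and then let $t_0\to-\infty$. This gives $|v|\le CG(t)e^{-a'x}$. As $a'>a_0$, it follows that $\|v(t)\|_{L^2(m\,dx)}\le CG(t)$.

\emph{Step 3: the contradiction.} Since $C^2_c$ is a core for $\cH$, we have $\frac d{dt}\langle v,\phi\rangle=\langle v,\cH\phi\rangle$ in $L^2(m\,dx)$ for each $\phi$ in the domain of $\cH$. By the spectral theorem, $v(t)=e^{(t-s)\cH}v(s)$ for $s<t$. The component of $v$ in $\ker\cH$ is constant in time, and it vanishes because $G(t)\to0$ as $t\to+\infty$. On the orthogonal complement, $\cH\le-\gamma(a)$ by Lemma \ref{lemH}. Therefore, for $s<\min\{t,0\}$,
\[
\|v(t)\|_{L^2(m\,dx)}\le Ce^{-\gamma(a)(t-s)}e^{-\gamma s},
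\]
which tends to zero as $s\to-\infty$. This contradicts $v\not\equiv0$ and proves the bound on $N$.

\emph{Step 4: the other norms.} By \eqref{energy} and \eqref{far},
\[
\frac d{dt}\|w\|_{L^2_a}^2\le\big(-2\gamma'+Ce^{-\gamma_1t}\big)\|w\|_{L^2_a}^2+CN(t)^2,
\]
which gives the second estimate. If $\gamma<|f'(0)|$, enlarge $R$ so that $\cL1\le-\gamma-\eta'$ on $x\le-R$, for some $\eta'>0$. Take $W=C\varepsilon e^{-\gamma t}$ with $C$ large, so that $W>|w|$ on $x\ge-R$. After a fixed time $\|w\|_\infty$ is small, and Lemma \ref{lemcomp} applies to $\varphi\pm W$ as in Step 2.
\end{proof}

\section{Stability of critical fronts}\label{seccrit}

Let $c=\bbc$ and $a=a_0$. Lemma \ref{lemright} gives, for $y\ge1$,
\begin{equation}\label{critcoef}
D=d+O(e^{-\theta y}),\qquad V=\frac{d(n-1)}y+O(e^{-\theta y}),\qquad m\varphi'^2\asymp y^{n-1}.
\end{equation}
So the linear part of $\cM$ is, asymptotically, the radial heat operator in $\R^n$. We identify radial functions on $\R^n$ with functions of $r\ge0$.

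\subsection{Heat flows}
Let $h\ge0$ be a bounded radial function on $\R^n$, not identically zero. Let $T$ be large, and put $\tau=t+T$ and
\[
S(\tau)=\int_1^2\|e^{ds\tau\Delta}h\|_\infty\,ds,\qquad\omega=\frac{S(\tau)}\tau .
\]
The norm $\|e^{d\tau\Delta}h\|_\infty$ is nonincreasing. By the formula for the heat kernel, its product with $\tau^{n/2}$ is nondecreasing. Hence $S$ is a $C^1$ function comparable to this norm, with the same two properties, and $|\omega'|\le3\omega/\tau$. Define
\begin{gather*}
H_1=e^{d\tau\Delta}h,\qquad H_2=\int_T^\tau s^{-11/10}S(s)\,e^{d(\tau-s)\Delta}\sech(r/\sqrt s)\,ds,\\
\Theta=\exp\int_T^\tau s^{-11/10}ds,\qquad H^+=\Theta(H_1+H_2),\qquad H^-=\Theta H_2-\Theta^{-1}H_1 .
\end{gather*}
We take $T$ so large that $\Theta\le2$.

\begin{lemma}\label{lemheat}
With constants independent of $h$ and $T$, we have $0\le H_2\le CT^{-1/10}S$ and $\|H_2\|_{L^2(\R^n)}\le C\tau^{n/4}S$. Both $H=H^+$ and $H=H^-$ satisfy
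\begin{gather}
|H|\le CS,\qquad|H_t|+|\nabla^2H|\le C\omega,\label{Hbound}\\
H_t-d\Delta H\ge\tau^{-11/10}\big(|H|+Se^{-r/\sqrt\tau}\big).\label{Hsuper}
\end{gather}
\end{lemma}
\begin{proof}
First, $\|\nabla^2H_1\|_\infty\le C\tau^{-1}\|e^{d\tau\Delta/2}h\|_\infty\le C\omega$. By scaling, for $s\le\tau$ and $i=0,2$, the function $\phi=e^{d(\tau-s)\Delta}\sech(r/\sqrt s)$ obeys
\[
\|\nabla^i\phi\|_\infty\le Cs^{n/2}\tau^{-(n+i)/2},\qquad\|\phi\|_{L^2}\le Cs^{n/2}\tau^{-n/4}.
\]
Since $s^{n/2}S(s)\le\tau^{n/2}S(\tau)$, integration in $s$ gives the bounds on $H_2$, and $|\nabla^2H_2|\le C\omega$. Finally,
\[
(\partial_t-d\Delta)H^\pm=\tau^{-11/10}\big(\Theta H_2+\Theta^{\pm1}H_1+\Theta S\sech(r/\sqrt\tau)\big).
\]
This gives \eqref{Hsuper} and the bound on $H_t$.
\end{proof}

\subsection{The comparison functions}
We need a corrector for the region where \eqref{critcoef} is not accurate. Let $q>0$ be continuous, equal to $-\cL1$ near $-\infty$ and to $y^{-1/2}\varphi'$ for $y\ge1$. Let $\psi$ be the solution of $\cL\psi=-q$ that equals $1$ near $-\infty$. By \eqref{ground} and \eqref{critcoef}, $\Gamma=\psi/\varphi'$ satisfies $|\Gamma^{(i)}|\le Cy^{3/2-i}$ for $y\ge1$ and $i=0,1,2$. Put
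\[
L=\tau^{1/4},\qquad\Psi(y,t)=\chi(y/L)\big(\psi(y)+C_1L^{3/2}\varphi'(y)\big).
\]
If $C_1$ is a large constant and $L\ge2$, then $\Psi\ge\chi(y)$. Moreover, $\Psi$ vanishes for $y\ge2L$, and
\begin{equation}\label{Psi}
\begin{gathered}
|\Psi|_2\le C\min\{L^2q,L^{3/2}\},\qquad|\Psi_t|\le CL^2q/\tau,\\
\cL\Psi=-q\ \text{ for }y\le L,\qquad|\cL\Psi|\le CL^{-1/2}\varphi'\ \text{ for }L\le y\le2L .
\end{gathered}
\end{equation}
The last bound uses \eqref{ground} and $V=O(1/y)$.

Fix $K\ge1$ with $|\beta|\le KD$ on $y\ge0$. Fix also a smooth nondecreasing function $r(x)$, equal to $0$ for $x\le0$ and to $x$ for $x\ge1$.

\begin{lemma}[critical comparison functions]\label{lembarrier}
For each $M\ge1$ there is $A\ge1$ such that the following holds for all large $T$. Let $h\le M$, and let $H\in\{H^+,H^-\}$ satisfy $H\ge-1/2$. Put
\[
\zeta=\pm K^{-1}\log\big(1+H(r(x),t)\big),\qquad y=x+\zeta,\qquad U^\pm=\varphi(y)\pm A\omega\Psi(y,t).
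\]
Then $U^+\ge0$, $U^-\le1$, and $\pm\cP[U^\pm]\ge0$ wherever $0\le U^\pm\le1$. Moreover,
\begin{equation}\label{Unorm}
\|U^\pm-\varphi\|_\infty\le CS,\qquad\|U^\pm-\varphi\|_{L^2_a}\le C\big(\|H_1\|_{L^2(\R^n)}+\tau^{n/4}S\big).
\end{equation}
\end{lemma}
\begin{proof}
Constants may depend on $M$, but not on $h$ or $T$. Note that $\omega\le M/\tau$. By \eqref{Hbound}, $|H_r|\le C\omega r$ and $H_r^2\le C\|H\|_\infty\|\nabla^2H\|_\infty\le C\omega$. Therefore
\begin{equation}\label{zeta}
|\zeta|\le C|H|\le C,\qquad|\zeta_t|+|\zeta_{xx}|+\zeta_x^2\le C\omega,\qquad|\zeta_x|\le C\omega(1+x_+).
\end{equation}
Choose $y_M$ so that $y\ge y_M$ implies $x\ge1$ and $y/2\le x\le2y$. For $y\le y_M$, \eqref{zeta} gives $|\cM[\zeta]|\le C\omega$. For $y\ge y_M$,
\[
\pm K(1+H)\cM[\zeta]=H_t-DH_{xx}-VH_x+\Big(D\mp\frac\beta K\Big)\frac{H_x^2}{1+H}.
\]
The last term is nonnegative. Since $|1/y-1/x|\le C|H|/y^2$, \eqref{critcoef} and \eqref{Hsuper} give
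\[
\pm K(1+H)\cM[\zeta]\ge\tau^{-11/10}\big(|H|+Se^{-x/\sqrt\tau}\big)-C\omega\Big(e^{-\theta y/2}+\frac{|H|}y\Big).
\]
Two bounds follow. First, there is $A_1=A_1(M)>0$ such that
\begin{equation}\label{M1}
\pm\varphi'\cM[\zeta]\ge-A_1\omega q\qquad\text{for all }y .
\end{equation}
Second, for $y\ge L$ we have $\omega|H|/y\le M\tau^{-5/4}|H|$ and $e^{-\theta y/2}\le e^{-\theta L/4}e^{-x/\sqrt\tau}$. Hence, for large $T$,
\begin{equation}\label{M2}
\pm\cM[\zeta]\ge C^{-1}\omega\tau^{-1/10}e^{-x/\sqrt\tau}\qquad\text{for }y\ge L .
\end{equation}

Take $A=A_1+1$ and $W=\pm A\omega\Psi$. This function is supported in $y\le2L$. There, \eqref{Psi} and \eqref{zeta} give
\[
|W|_2\le C\omega q\,\tau^{1/2},\qquad|W|_2+|\zeta_t|+|\zeta_x|+|\zeta_{xx}|\le C\tau^{-5/8}.
\]
So $W_t$ and the error term in \eqref{res} are $O(\omega q\,\tau^{-1/8})$. We now distinguish three regions.
\begin{itemize}
\item For $y\le L$, \eqref{M1} gives $\pm\cP[U^\pm]\ge\omega q(1-C\tau^{-1/8})$.
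\item For $L\le y\le2L$, \eqref{M2} gives $\pm\cP[U^\pm]\ge\omega\varphi'(C^{-1}\tau^{-1/10}-C\tau^{-1/8})$.
\item For $y\ge2L$, $W=0$ and \eqref{M2} applies directly.
\end{itemize}
All three lower bounds are nonnegative for large $T$. The bounds $U^+\ge0$ and $U^-\le1$ follow from $\Psi\ge0$.

Finally, $|U^\pm-\varphi|\le C\varphi'(x)|H(r(x),t)|+A\omega\Psi$. We have $e^{2ax}\varphi'^2\asymp x^{n-1}$ for $x\ge1$, and $\|\Psi\|_{X_a}\le CL^3$. Together with Lemma \ref{lemheat}, this gives \eqref{Unorm}.
\end{proof}

\subsection{Stability and decay}

\begin{proposition}\label{propC}
For a critical front, Theorem \ref{thmstab}(i),(ii) and the decay statements of Theorem \ref{thmrate}(ii) hold.
\end{proposition}
\begin{proof}
With $g$ from \eqref{defg}, regard $g_*(r)=g(r)/\varphi'(r)$ as a radial function on $\R^n$. Its logarithm is Lipschitz, it tends to zero at infinity, and by \eqref{gnorm}
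\[
\|g_*\|_\infty+\|g_*\|_{L^2(\R^n)}\le C\|w_0\|_{X_a}.
\]
We apply Lemma \ref{lembarrier} with $H=H^+$ and $h=\min\{M,\Lambda g_*\}$. Integrating the heat kernel over a ball that carries half of its mass, we find $c_T>0$ such that
\begin{equation}\label{init}
H(r(x),0)\ge\tfrac12\min\{M,\,c_T\Lambda g_*(x_+)\}.
\end{equation}
We shall choose $M$, $\Lambda$ and $t_1$ so that $U^-(0)\le u(t_1)\le U^+(0)$.

\emph{Small data.} Take $M=1$, $t_1=1$, and the corresponding $T$. Suppose that $\Lambda g_*\le1$. Then $|\zeta(x,0)|\le1$. By \eqref{init}, $|\zeta(x,0)|\ge C^{-1}\Lambda g_*(x_+)$ and $\omega(0)\ge C^{-1}\Lambda\|w_0\|_\infty$. Since $\Psi\ge\chi$, it follows that
\[
\pm(U^\pm(x,0)-\varphi(x))\ge C^{-1}\Lambda\begin{cases}\|w_0\|_\infty,&x\le0,\\ g(x),&x\ge0.\end{cases}
\]
By Lemma \ref{lemfinite}(i), the ordering holds for a fixed large $\Lambda$. Then $\Lambda g_*\le1$ once $\|w_0\|_{X_a}$ is small.

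\emph{Front-like data.} By Lemma \ref{lemfinite}(ii), $w(\cdot,t_0)=o(\varphi')$ at $+\infty$. Together with part (iii), this allows us to start Lemma \ref{lemFM} with $\psi=\chi$ at some time $t_0$. We obtain $\xi_1,\gamma>0$ and $R\ge1$ such that, for all $t\ge t_0$,
\begin{equation}\label{trap}
\varphi(x-\xi_1)-Ce^{-\gamma t}\one_{x\le R}\le u(x,t)\le\varphi(x+\xi_1)+Ce^{-\gamma t}\one_{x\le R}.
\end{equation}
Define $M$ by $\log(1+M/2)=K(\xi_1+1)$, and fix $T$ accordingly. By \eqref{init} and concavity,
\begin{equation}\label{zetainit}
|\zeta(x,0)|\ge(\xi_1+1)\min\{1,\,c_T\Lambda g_*(x_+)/M\}.
\end{equation}
For all large $\Lambda$ we thus have $|\zeta(x,0)|\ge\xi_1+1$ on $x\le R$, and $\omega(0)\ge M/(CT)$. Hence
\[
\pm\big(U^\pm(x,0)-\varphi(x\pm\xi_1)\big)\ge c_3>0\qquad\text{for }x\le R,
\]
with $c_3$ independent of $\Lambda$. Indeed, where $y\le1$ this follows from $\Psi\ge\chi$, and the remaining points $x$ lie in a fixed compact interval. Choose $t_1\ge t_0$ with $Ce^{-\gamma t_1}\le c_3$. By \eqref{trap}, the ordering holds on $x\le R$.

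For $x\ge R$, \eqref{trap} and Lemma \ref{lemfinite}(ii) give $u(x,t_1)=\varphi(x+z(x))$, with $|z|\le\min\{\xi_1,C_{t_1}g_*\}$. By \eqref{zetainit}, the ordering holds there as well if $\Lambda$ is large.

\emph{Conclusion.} In both cases $U^-(t)\le u(t_1+t)\le U^+(t)$ for all $t\ge0$. We have $\tau^{n/4}S\le C\|e^{d\tau\Delta/2}h\|_{L^2}$ and $h\le\Lambda g_*$. So \eqref{Unorm} yields
\[
\|w(t_1+t)\|_{X_a}\le C\Lambda\|e^{d\tau\Delta/2}g_*\|_{L^2},\qquad\|w(t_1+t)\|_\infty\le C\Lambda\|e^{d\tau\Delta}g_*\|_\infty .
\]
The first bound gives stability, and convergence to zero in $X_a$.

If $(1+x_+)^jw_0\in L^2_a$, then $(1+r)^jg_*\in L^2(\R^n)$ by \eqref{gnorm}. The Cauchy--Schwarz inequality gives
\[
\|e^{d\tau\Delta}g_*\|_\infty^2\le C\tau^{-n}\sup_{x\in\R^n}\int_{\R^n}\frac{e^{-|x-z|^2/(2d\tau)}}{(1+|z|)^{2j}}\,dz\le C\tau^{-n}\max\{1,\tau^{n/2-j}\}
\]
for $j\ne n/2$. This is \eqref{algrate}.
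\end{proof}

\section{Instability and optimality of the rates}\label{secopt}

Let $w_0\in X_a$, and let $\rho\in C^2$ satisfy $|\rho|_2\in L^2_{-a}$ and $|\rho|_2\le Ce^{2ax}$. The weak form of \eqref{moving} and Taylor's formula give
\begin{equation}\label{dual}
\Big|\frac d{dt}\int\rho w-\int w\,\cL^*\rho\Big|\le C\|w\|_{L^2_a}^2 .
\end{equation}
When a shift $\xi$ is present, we apply this to $u(\cdot-\xi,t)-\varphi$, which we still call $w$.

\subsection{Exponential rates}

\begin{lemma}[slow tails]\label{lemtail}
Let $a>0$ and $u_0=\varphi+\epsilon x^{-1}e^{-ax}\one_{x\ge1}$, with $\epsilon>0$ small. Let $\xi=0$, or let $\xi$ be arbitrary if $\varphi$ is pushed and $a<a_2$. If $s\le0$ and $s<p(a)$, then $\|u(t)-\varphi(\cdot+\xi)\|_{L^2_a}$ is not $O(e^{st})$.
\end{lemma}
\begin{proof}
Suppose it is. For $b<a$ close to $a$, let $\rho_b=(1-\chi)e^{bx}$ and $I_b=\int\rho_bw$. By \eqref{limits}, $\cL^*\rho_b-p(b)\rho_b$ is bounded in $L^2_{-a}$ uniformly in $b$. So \eqref{dual} gives $|I_b'-p(b)I_b|\le Ce^{st}$, with $C$ independent of $b$. Since $e^{-p(b)t}I_b(t)\to0$, integration over $t>0$ bounds $I_b(0)$ uniformly. But $I_b(0)\to\infty$ as $b\uparrow a$.
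\end{proof}

\begin{lemma}[eigenvalues]\label{lemeig}
Let $a_1<a<a_2$, and let $\lambda\in E$ satisfy $\lambda>p(a)$ and $\lambda\ge-\gamma(a)$. There is $\eta\in C^1_c$ such that, for all small $\epsilon>0$, the solution with $u_0=\varphi+\epsilon\eta$ has the following property. If $\lambda=0$, then $\xi\ne0$. If $\lambda<0$, then $\|u(t)-\varphi(\cdot+\xi)\|_{L^2_a}\ge C^{-1}\epsilon e^{\lambda t}$ for large $t$.
\end{lemma}
\begin{proof}
Let $\rho=mv_-$, so that $\cL^*\rho=\lambda\rho$. At $-\infty$, $|\rho|_2$ decays faster than any exponential. At $+\infty$ it is $O(e^{z_-x})$, and $z_-<a$ because $\lambda>p(a)$. So \eqref{dual} applies. Choose $\eta\ge0$ with $\int\rho\eta\ne0$.

By Section \ref{secnoncrit}, $|\xi|\le C\epsilon$ and $\|w\|_{L^2_a}\le C\epsilon e^{-\gamma t}$ for some $\gamma>\gamma(a)/2$. Hence
\[
\lim_{t\to\infty}e^{-\lambda t}\int\rho w=\epsilon\int\rho\eta-\xi\int\rho\varphi'+O(\epsilon^2),
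\]
where the term in $\xi$ is present only for pushed fronts. If $\lambda=0$, the left side is zero, so $\xi\ne0$. If $\lambda<0$, the term in $\xi$ vanishes, because eigenfunctions of $\cH$ are orthogonal. The limit is then of exact order $\epsilon$.
\end{proof}

\subsection{Pushed fronts at the endpoints}

\begin{lemma}\label{lemend}
A pushed front is unstable in $X_{a_1}$ and in $X_{a_2}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemeig}, some arbitrarily small compactly supported perturbations lead to a shift $\xi\ne0$. Since $\varphi(\cdot+\xi)-\varphi\notin L^2_{a_2}$, Fatou's lemma gives $\|u(t)-\varphi\|_{L^2_{a_2}}\to\infty$.

For $a=a_1$, let $q>0$ be continuous, equal to $-\cL1$ near $-\infty$ and to $\varphi'$ near $+\infty$. Let $\psi$ solve $\cL\psi=q$, with $\psi=-1$ near $-\infty$. By \eqref{ground},
\[
mD\varphi'^2(\psi/\varphi')'=\int_{-\infty}^xm\varphi'q ,
\]
which has a finite positive limit at $+\infty$. Hence $\psi\asymp|\psi|_2\asymp e^{-a_1x}$ at $+\infty$. In particular $|\psi|_2\le C(\psi+C_2q)$ on $\R$ for some $C_2$. Choose $\gamma>0$ with $\gamma\varphi'\le q/2$.

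Let $x_0=\epsilon^{-3/2}$ and $u_0=\varphi-\epsilon\psi\one_{x\le x_0}$. Then $\|w_0\|_{X_{a_1}}\le C\epsilon^{1/4}$. For $0\le t\le1/\epsilon$, put
\begin{gather*}
\delta(t)=\frac\epsilon{1+\Lambda\epsilon t},\qquad y=x-\gamma\int_0^t\delta,\qquad W_1=e^{\Lambda t-a_1x_0},\\
U=\varphi(y)-\delta(t)\psi(y)+W_1 .
\end{gather*}
By \eqref{res},
\[
\cP[U]\ge\tfrac12\delta q+\delta^2\big(\Lambda\psi-C|\psi|_2\big)+(\Lambda-C)W_1 .
\]
This is nonnegative if $\Lambda$ is large and then $\epsilon$ is small. Also $U\ge0$ and $U(0)\ge u_0$. Therefore, uniformly in $x$,
\[
u(x,1/\epsilon)\le\varphi\big(x-\gamma\Lambda^{-1}\log(1+\Lambda)\big)+o(1)\qquad\text{as }\epsilon\to0 .
\]
So $\|w(1/\epsilon)\|_\infty$ is bounded away from zero.
\end{proof}

\subsection{Algebraic rates}

\begin{lemma}\label{lemlower}
Let $\varphi$ be critical, $j\ge0$ and $k>n/4+j/2$. There are data with $\|w_0\|_\infty+\|(1+x_+)^jw_0\|_{L^2_{a_0}}$ arbitrarily small for which
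\[
\|w(t)\|_\infty\ge C^{-1}(1+t)^{-\min\{k,n/2\}}.
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{lembarrier} with $M=1$, $h=\epsilon(1+r^2)^{-k}$, $\epsilon\le1/2$, and $H=H^-\ge-1/2$. Take $u_0=\max\{\varphi,U^-(0)\}$. Then $0\le w_0\le C\epsilon\varphi'(1+x_+)^{-2k}$, so the norm of $w_0$ is $O(\epsilon)$. By comparison, $u\ge U^-$.

Since $h$ is radially decreasing, $H_1(0,t)=\|H_1\|_\infty\ge S$. For large $T$, Lemma \ref{lemheat} then gives $H^-(0,t)\le-S/4$. At $x=0$ we thus have $y\ge S/(4K)$, and
\[
U^-(0,t)-\varphi(0)\ge C^{-1}S-C\tau^{-5/8}S .
\]
For large $T$ the right side is at least $S/(2C)$. Finally, $S\ge C^{-1}\epsilon\,\tau^{-\min\{k,n/2\}}$ by the formula for the heat kernel.
\end{proof}

\subsection{Proof of Theorems \ref{thmstab} and \ref{thmrate}}
Let $c>\bbc$ and $a_1<a<a_2$. Propositions \ref{propS} and \ref{propP} give \eqref{somerate}. Apply Proposition \ref{propboot} to $u(\cdot-\xi,\cdot)$, starting at $t=1$ for small data and at a large time for front-like data. Lemma \ref{lemfinite} covers the earlier times. For pushed fronts, note that $\|\varphi(\cdot+\xi)-\varphi\|_{X_a}\le C|\xi|$ for bounded $\xi$. This proves Theorem \ref{thmstab}(i),(ii) and the upper bounds of Theorem \ref{thmrate}(i) for these weights. The remaining weights in $J$ are covered by Propositions \ref{propS} and \ref{propC}. The latter also gives the upper bounds of Theorem \ref{thmrate}(ii).

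If $a>0$ and $a\notin[a_1,a_2]$, then $p(a)>0$. Lemma \ref{lemtail} with $s=0$ gives arbitrarily small data whose perturbations are unbounded in $L^2_a$. With Lemma \ref{lemend}, this proves Theorem \ref{thmstab}(iii).

The exponent $\gamma(a)$ is optimal by Lemma \ref{lemtail} if $\gamma(a)=-p(a)$, and by Lemma \ref{lemeig} otherwise. The exponent in \eqref{algrate} is optimal by Lemma \ref{lemlower}. \qed

\end{document}
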